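\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand\C{\mathbb{C}}
\newcommand\mo{\mathcal{O}}
\newcommand\ml{\mathcal{L}}
\newcommand\me{\mathcal{E}}
\newcommand\mf{\mathcal{F}}
\newcommand\mv{\mathcal{V}}
\newcommand\ma{\mathcal{A}}
\newcommand\ms{\mathcal{S}}
\newcommand\gb{\bar g}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Maximal subbundles]{Recovering a general vector bundle from its maximal subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth connected complex projective curve of genus $g\geq 3$. In suitable degrees, a general vector bundle of rank $n$ on $X$ has finitely many subbundles of rank $r$ and maximal degree. We prove that in all these degrees, and for all $2\leq r<n$, the isomorphism classes of these subbundles determine the bundle among general bundles.
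\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth connected projective curve of genus $g\geq 3$ over $\C$, with canonical bundle $\omega$, and let $U(n,d)$ be the moduli space of semi-stable bundles of rank $n$ and degree $d$ on $X$. A subbundle of a bundle $V$ is called \emph{maximal} if no subbundle of the same rank has larger degree.

Write $n=r+k$ with $r,k\geq 1$. A general $V\in U(n,d)$ has finitely many maximal subbundles of rank $r$ exactly when there is an integer $e$ with
\begin{equation}\label{num}
rd-ne=rk(g-1)
\end{equation}
(see \cite{Hi}, \cite{RT}). These subbundles $K_1,\dots,K_N$ are then stable of degree $e$, and their number was computed by Holla \cite{Ho}. If we forget the embeddings $K_a\subset V$, we obtain a rational map
\begin{equation}\tag{$\dagger$}
U(n,d)\dashrightarrow \Sym^N U(r,e),\qquad V\mapsto\{K_1,\dots,K_N\}.
\end{equation}
The question whether the maximal subbundles determine $V$ goes back, in rank two, to Lange and Narasimhan \cite{LN}. We will relate it to the question whether a bundle is determined by its theta divisor. The following results on these two questions are known:
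\begin{itemize}
\item A general bundle of rank $2$ is determined by its maximal line subbundles (Choe, Choy and Park \cite{CCP}).
\item On a general curve whose genus is large compared to the rank, a general bundle of slope $g-1$ is determined by its theta divisor in the Jacobian (Brivio and Verra \cite{BV}).
\item The last statement fails on hyperelliptic curves, already in rank $2$ (Beauville \cite{Be}).
\end{itemize}
In this paper we answer the question for subbundles of every rank $r\geq 2$, with no genericity assumption on the curve.

\begin{theorem}\label{main}
Suppose that $2\leq r<n$ and that \eqref{num} holds. There is a dense open subset $\mv\subset U(n,d)$ on which $(\dagger)$ is defined and injective. In particular $(\dagger)$ is birational onto its image.
\end{theorem}

Neither the determinant of $V$ nor the quotients $V/K_a$ are part of the data. We do not treat line subbundles, curves of genus $2$, or the degrees in which the maximal subbundles move in a family of positive dimension.

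\subsection{The main idea}
Put $Q_a=V/K_a$. Then $\Hom(K_a,Q_b)\neq 0$ exactly when $a\neq b$. Belkale \cite{B1}, \cite{B2} used such diagonal patterns to construct bases of invariants and of theta functions, and Marian and Oprea \cite{MO} gave the form of the construction that we need. We read it backwards. A basis is determined by its dual basis, so the points $K_a$ determine the theta divisors $\Theta_{Q_b}\subset U(r,e)$.

Most of the work lies in passing from $\Theta_{Q_b}$ to $Q_b$. For $k\leq r$, one conormal vector suffices. For $k>r$, the bundle $Q_b$ is encoded in a rank one sheaf on a theta divisor, and we have to identify this sheaf. If $\gcd(r,e)>1$, we read it off from tangent cones at decomposable bundles. If $\gcd(r,e)=1$, we let $V$ vary and compare two of its quotients. This determines the sheaf up to a torsion line bundle, which is removed by the Lefschetz theorem.

\section{Theta divisors}\label{theta}
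Put $\gb=g-1$ and $f=d-e$. The \emph{class} of a coherent sheaf is its rank and degree. We write $\hom=\dim\Hom$ and
$$\chi(A,B)=\hom(A,B)-\dim\Ext^1(A,B)=\rk A\deg B-\rk B\deg A-\rk A\rk B\,\gb .$$
Condition \eqref{num} says that $\chi(K,Q)=0$ for $K\in U(r,e)$ and $Q\in U(k,f)$, that is, $\mu(Q)=\mu(K)+\gb$. This section applies to any two classes of positive rank with this property.

\subsection{Basic properties}
The determinant of $R\Hom(K,Q)$ defines an ample line bundle on $U(r,e)$ with a section. Its zero scheme $\Theta_Q$ is supported on the set of $K$ with $\Hom(K,Q)\neq 0$. In the same way, a line bundle $L$ of degree $e+\gb$ defines a divisor $\Theta_L\subset\Pic^e(X)$. By \cite{DN}, the line bundle
$$\ml_\delta=\mo(\Theta_Q)\otimes{\det}^*\mo(\Theta_L)$$
on $U(r,e)$ depends only on $\delta=\det Q\otimes L\in\Pic^{d+\gb}(X)$.

Suppose that $\hom(K,Q)=j$. Choose bases $s_1,\dots,s_j$ of $\Hom(K,Q)$ and $t_1,\dots,t_j$ of $\Hom(Q,K\otimes\omega)=\Ext^1(K,Q)^*$. On the base of a versal deformation of $K$, the equation of $\Theta_Q$ vanishes to order at least $j$. Its term of degree $j$ is, up to a non-zero scalar,
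\begin{equation}\label{cone}
\eta\mapsto\det\bigl(\langle t_p s_q,\eta\rangle\bigr)_{p,q},\qquad \eta\in\Ext^1(K,K),
\end{equation}
where the pairing is Serre duality (see \cite{La}). If $Q$ is deformed as well, the $(p,q)$ entry acquires the additional linear term $-s_qt_p\in\Ext^1(Q,Q)^*$.

\subsection{Dimension counts}
We write $U^s$ for the stable locus. Counts of the following kind are standard (compare \cite{Hi}, \cite{RT}).

\begin{lemma}\label{count}
Fix classes $\alpha,\beta,\gamma$ of positive rank. Consider triples $(A,B,[s])$, where $A\in U^s(\alpha)$, $B\in U^s(\beta)$, and $s:A\to B$ has image of class $\gamma$ and is taken up to scalars. If there are any, they form an irreducible family of dimension $\dim U(\alpha)+\dim U(\beta)-1+\epsilon$, where
$$\epsilon=\chi(\alpha,\gamma)+\chi(\gamma,\beta)-\chi(\gamma,\gamma)=\chi(\alpha,\beta)-\chi(\alpha-\gamma,\beta-\gamma).$$
A condition of codimension $c$ on $\coker s$ has codimension at least $c$ in this family.
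\end{lemma}
\begin{proof}
A map is the same as an extension of its image by its kernel together with an extension of its cokernel by its image. By Lemma \ref{filt}, the stack of such maps is smooth with irreducible fibers over $\Coh(\alpha-\gamma)\times\Coh(\gamma)\times\Coh(\beta-\gamma)$. The same lemma gives its dimension.
\end{proof}

Let $s:K\to Q$ be a non-zero map between stable bundles with $\chi(K,Q)=0$. Suppose that $x=\ker s$ and $y=\coker s$ are both non-zero. Then $\mu(x)<\mu(K)$ and $\deg y>\mu(Q)\rk y$, so
\begin{equation}\label{pos}
\chi(x,y)>0 .
\end{equation}
Put $B=U^s(r,e)\times U^s(k,f)$, and let $\Theta\subset B$ be the locus where $\Hom(K,Q)\neq 0$.

\begin{lemma}\label{gen}
The locus $\Theta$ is an irreducible divisor which dominates $U(k,f)$. The locus where $\hom(K,Q)\geq 2$ has codimension at least $3$ in $B$. At a general point of $\Theta$, let $s$ and $t$ span $\Hom(K,Q)$ and $\Hom(Q,K\otimes\omega)$.
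\begin{enumerate}
\item If $k\geq r$, then $s$ is injective with general cokernel. If $k<r$, then $s$ is surjective.
\item If $k\leq r$, then $t$ is injective with general cokernel.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the space of all triples $(K,Q,[s])$, stratified as in Lemma \ref{count}. By \eqref{pos}, every stratum has dimension at most $\dim B-2$, with one possible exception. This is the \emph{main stratum}, on which $s$ is injective (if $k\geq r$) or surjective (if $k<r$). It has dimension $\dim B-1$.

Thus $\Theta\neq B$. For general $Q$ the divisor $\Theta_Q$ is ample, so it meets $U^s(r,e)$, whose complement has codimension at least $2$. Hence $\Theta$ is a divisor dominating $U(k,f)$. It must be the closure of the image of the main stratum, and $\hom(K,Q)=1$ at its general point. The preimage in $P$ of the locus $\hom\geq 2$ therefore has dimension at most $\dim B-2$, and its fibers have positive dimension. This proves everything except (2), which is (1) for the pair $(Q,K\otimes\omega)$.
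\end{proof}

\section{Maximal subbundles and a basis of theta functions}
\subsection{Pairs of maximal subbundles}
We will say that an object attached to a general $V$ is general. This means that it lies in any prescribed dense open subset of its parameter space, once $V$ is restricted to a suitable dense open subset of $U(n,d)$.

\begin{proposition}\label{pairs}
Let $V\in U(n,d)$ be general, with maximal subbundles $K_a$ and quotients $Q_a$. Let $a\neq b$, and let $s_{ab}$ be the composite $K_a\to V\to Q_b$.
\begin{enumerate}
\item The pair $(K_a,Q_a)$ is general in $B$. In particular $\Hom(K_a,Q_a)=0$.
\item The pair $(K_a,Q_b)$ is general in $\Theta$, and $s_{ab}$ spans $\Hom(K_a,Q_b)$. In particular $K_a\not\cong K_b$.
\item If $k\geq r$, then $K_a\cap K_b=0$, and
$$0\to K_a\oplus K_b\to V\to C\to 0$$
is general among extensions with terms of these classes. If $k<r$, then $K_a+K_b=V$ and the bundle $K_a\cap K_b$ is general.
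\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{filt}, the stack of pairs $K\subset V$ is irreducible and has the same dimension as $\Coh(n,d)$. A proper closed substack therefore does not dominate $\Coh(n,d)$. This gives (1).

The map $s_{ab}$ is non-zero because $K_a\neq K_b$. Its kernel is $K_a\cap K_b$ and its cokernel is $V/(K_a+K_b)$. Let $x,\gamma,y$ be the classes of its kernel, image and cokernel. Then $V$ has a filtration with quotients of classes $x$, $2\gamma$, $y$, and the middle quotient is a direct sum of two sheaves of class $\gamma$. The stack of such data is irreducible. Its dimension exceeds that of $\Coh(n,d)$ by
$$\chi(x,2\gamma+y)+\chi(2\gamma,y)+2\chi(\gamma,\gamma)=-\chi(x,y).$$
Since $V$ is general, \eqref{pos} forces $x=0$ or $y=0$, and $(V,K_a,K_b)$ is then a general point of this stack. This gives (3). It also gives (2), because the stack dominates the main stratum of $P$.
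\end{proof}

\subsection{The basis}
Holla \cite{Ho} expressed $N$ by the Vafa--Intriligator formula, and Marian and Oprea \cite{MO} identified this expression with a Verlinde number.

\begin{theorem}[\cite{Ho}, \cite{MO}]\label{verl}
For every $\delta\in\Pic^{d+\gb}(X)$ we have $h^0(U(r,e),\ml_\delta)=N$. This number is $(n/r)^g$ times the dimension of the space of sections of $\mo(\Theta_Q)$ on a fiber of $\det:U(r,e)\to\Pic^e(X)$.
\end{theorem}

In particular $N\geq 2$, and $N\geq 2^g$ if $k=r$.

\begin{proposition}\label{div}
For general $V$, the set $\{K_1,\dots,K_N\}\subset U(r,e)$ determines $\det V$. It also determines, for each of its points $K_b$, the divisor $\Theta_{Q_b}$.
\end{proposition}
\begin{proof}
For $\xi\in\Pic^{\gb}(X)$ consider the divisors
$$D_b(\xi)=\Theta_{Q_b}+{\det}^*\Theta_{\det K_b\otimes\xi}\ \in\ |\ml_{\det V\otimes\xi}| .$$
By Proposition \ref{pairs}, $D_b(\xi)$ contains $K_a$ for all $a\neq b$. It contains $K_b$ if and only if $\xi$ lies in the divisor $W\subset\Pic^{\gb}(X)$ of effective classes.

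If $\xi\notin W$, evaluation at the $N$ points $K_a$ is therefore surjective on $H^0(\ml_{\det V\otimes\xi})$. By Theorem \ref{verl} it is bijective. If $\xi\in W$, then $D_b(\xi)$ contains all the $K_a$. Hence
$$\{\delta\mid \text{some member of }|\ml_\delta|\text{ contains all the }K_a\}=\det V\otimes W.$$
No non-trivial translation preserves $W$, so this determines $\det V$. For $\xi\notin W$, the divisor $D_b(\xi)$ is the only member of its linear system through all the $K_a$ with $a\neq b$. Subtracting ${\det}^*\Theta_{\det K_b\otimes\xi}$ from it leaves $\Theta_{Q_b}$.
\end{proof}

\section{Outline of the argument}
We take for $\mv$ a dense open subset of $U(n,d)$ on which Proposition \ref{pairs} holds, and we will shrink it finitely many times. Let $V,V'\in\mv$ have the same image under $(\dagger)$. We identify their maximal subbundles and write $Q_a=V/K_a$ and $Q'_a=V'/K_a$. By Proposition \ref{div},
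\begin{equation}\label{same}
\det Q_b\cong\det Q'_b\quad\text{and}\quad\Theta_{Q_b}=\Theta_{Q'_b}\qquad\text{for all }b.
\end{equation}
Theorem \ref{main} follows from the next two statements.

\begin{proposition}\label{quot}
We have $Q_b\cong Q'_b$ for all $b$.
\end{proposition}

\begin{proposition}\label{glue}
If $Q_b\cong Q'_b$ for all $b$, then $V\cong V'$.
\end{proposition}

Proposition \ref{glue} is proved in Section \ref{sglue}. Proposition \ref{quot} is proved in Section \ref{small} for $k\leq r$ and in Section \ref{large} for $k>r$.

\section{Proof of Proposition \ref{glue}}\label{sglue}
Identify $Q'_b$ with $Q_b$ for all $b$. By Proposition \ref{pairs}(2), each map $s'_{ab}$ coming from $V'$ is a non-zero multiple of $s_{ab}$. Fix $a\neq b$.

If $k<r$, then $V$ is obtained by gluing $K_a$ and $K_b$ along an isomorphism $\ker s_{ab}\to\ker s_{ba}$. These kernels are stable, so the isomorphism is unique up to a scalar. The scalar is absorbed by an automorphism of $K_a$, and so $V\cong V'$.

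If $k\geq r$, then $V\subset Q_a\oplus Q_b$ is the fiber product defined by an isomorphism
$$\lambda:\coker s_{ba}\to\coker s_{ab}.$$
Both sides are isomorphic to $C=V/(K_a\oplus K_b)$. Let $\lambda'$ be the isomorphism which defines $V'$. It suffices to show that the automorphism $\lambda^{-1}\lambda'$ of $C$ is a scalar. This is clear for $k>r$, since $C$ is then stable.

Let $k=r$. Then $C\cong\mo_D$ for a general effective divisor $D$ of degree $r\gb$, and $\lambda^{-1}\lambda'$ is a function on $D$. For $c\neq a,b$, let $D_c\subset D$ be the support of the image of $K_c\to C$. The inclusions of $K_c$ in $V$ and in $V'$ have components $(s_{ca},s_{cb})$ and $(s'_{ca},s'_{cb})$. Hence $\lambda^{-1}\lambda'$ is constant on $D_c$.

We claim that $D_c$ has at least two points. If not, $K^-=K_c\cap(K_a\oplus K_b)$ has colength at most $1$ in $K_c$. Since $K_c\cap K_a=K_c\cap K_b=0$, it embeds in both $K_a$ and $K_b$ with colength at most $1$. For fixed $K_a$, this confines $K_b$ to a family of dimension at most $2r$, which is less than $\dim U(r,e)=r^2\gb+1$. This contradicts Proposition \ref{pairs}(3).

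The data $(V,K_a,K_b,p,q)$, with $p\neq q$ points of $D$, form an irreducible family which is generically finite over $U(n,d)$. The condition that some $D_c$ contains $p$ and $q$ is constructible. By the claim it holds at some point of a general fiber, so it holds at all of them. After shrinking $\mv$, the function $\lambda^{-1}\lambda'$ therefore takes the same value at any two points of $D$. \qed

\section{Quotients of rank $k\leq r$}\label{small}
Fix $a\neq b$ and write $K=K_a$, $Q=Q_b$, $Q'=Q'_b$. Let $s,t$ and $s',t'$ be the maps of Lemma \ref{gen} for $(K,Q)$ and $(K,Q')$. The composites $\phi=ts$ and $t's'$ are non-zero. By \eqref{cone} and \eqref{same}, both span the conormal line of the same divisor at $K$. We may therefore assume that $t's'=\phi$.

If $k<r$, then both $Q$ and $Q'$ are isomorphic to the image of $\phi$, and we are done.

Let $k=r$, and let $D$, $\tilde D$ and $D'$ be the divisors of $\det s$, $\det t$ and $\det s'$. They have degree $r\gb$. By Lemma \ref{gen}, each of $D$ and $\tilde D$ is general.

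\begin{lemma}
The divisor $D+\tilde D$ of $\det\phi$ is a general member of $|\omega^r|$.
\end{lemma}
\begin{proof}
The data $(K,Q,p)$, with $(K,Q)$ general in $\Theta$ and $p\in D$, form an irreducible family. If $D$ and $\tilde D$ met, every point of $D$ would therefore lie in $\tilde D$. Then $2D\in|\omega^r|$, which is false for general $D$. So $D+\tilde D$ is reduced.

It follows that $Q\cong t(Q)$ is one of finitely many sheaves between $\phi(K)$ and $K\otimes\omega$. The triples $(K,Q,\phi)$ form a family of dimension $\dim\Theta+1=2\dim U(r,e)$, so they dominate the cotangent bundle of $U^s(r,e)$. The Hitchin map is dominant on this cotangent bundle \cite{BNR}, and $\det\phi$ is one of its components.
\end{proof}

Now $D'\leq D+\tilde D$, and $D'\sim D$ by \eqref{same}. Suppose that $D'\neq D$. Removing the common part gives a linear equivalence between two disjoint non-zero subdivisors of a general member of $|\omega^r|$. Choose a point $p$ in the first and a point $q$ in the second. The monodromy group of a general hyperplane section of a curve is the full symmetric group (\cite{ACGH}, Chapter III), so the equivalence persists when $p$ and $q$ are exchanged. Hence $2p\sim 2q$, which is false for two general points.

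Thus $D'=D$. Both $t(Q)$ and $t'(Q')$ are then the unique subsheaf of $K\otimes\omega$ containing $\phi(K)$ with quotient $\mo_D$, and so $Q\cong Q'$.

\section{Quotients of rank $k>r$}\label{large}
\subsection{A sheaf on the theta divisor}
Put $h=\gcd(r,e)$ and $(r_0,e_0)=(r/h,e/h)$. Since $\mu(Q)-\mu(K)$ is an integer, $r_0$ divides $k$. Hence $k\geq 2r_0$.

The space $M=U(r_0,e_0)$ is smooth and projective of dimension at least $3$. Let $\me$ be a universal bundle on $X\times M$, and let $\pi$ be the projection to $M$. For general $Q\in U(k,f)$, let $T=T_Q\subset M$ be its theta divisor, and put
$$\mf_Q=R^1\pi_*(\me^*\otimes Q).$$
The complex $R\pi_*(\me^*\otimes Q)$ is represented by an injective map between vector bundles of the same rank, whose determinant defines $T$. It is therefore equal to $\mf_Q[-1]$. The sheaf $\mf_Q$ is a maximal Cohen--Macaulay sheaf on $T$, so it is determined by its restriction to the complement of any closed subset of codimension $2$ in $T$. It is invertible at the points $E\in T$ with $\hom(E,Q)=1$. At such a point we write $s_E:E\to Q$ and $t_E:Q\to E\otimes\omega$ for the non-zero maps.

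\begin{lemma}\label{T}
Let $Q$ be general.
\begin{enumerate}
\item Outside a subset of codimension at least $2$ in $T$, we have $\hom(E,Q)=1$, the map $s_E$ is injective, and $T$ is smooth. In particular $T$ is normal and irreducible.
\item There is a point $E_0\in T$ with $\hom(E_0,Q)=1$ such that $t_Es_{E_0}\neq 0$ and $t_{E_0}s_E\neq 0$ for all $E$ outside a subset of codimension at least $2$ in $T$.
\item Suppose that $r_0\geq 2$. Then $\coker s_E$ is a stable bundle outside a subset of codimension at least $2$ in $T$, and $\hom(E,Q)=1$ outside a subset of codimension at least $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation $B$, $\Theta$, $P$ of Section \ref{theta} for the classes $(r_0,e_0)$ and $(k,f)$. For (1) and (3) it is enough to bound codimensions in $\Theta$.

(1) Suppose that $s:E\to Q$ has image of rank $\rho$, with $0<\rho<r_0$, and of slope $\mu(E)+\nu$. Then $\nu>0$, and in Lemma \ref{count} we have
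$$\epsilon=-\rho(k-r_0)\nu-\rho(r_0-\rho)\gb<-2 .$$
So the pairs which admit a non-zero, non-injective map $s$ have codimension at least $4$ in $B$. At a point of $\Theta$ where $\hom=1$ and $s$ is injective we have $st\neq 0$, so $\Theta$ is smooth there. Now use Lemma \ref{gen} and generic smoothness. Finally, $T$ is connected because it is ample.

(2) Take $(E_0,Q)$ general in $\Theta$. Then $C=\coker s_{E_0}$ is a general bundle of rank $c=k-r_0\geq r_0$. If $t_Es_{E_0}=0$, there is a non-zero map $C\to E\otimes\omega$. Its image has rank $\rho\leq r_0$ and slope $\mu(E)+\nu$ with $\nu\leq 2\gb$. In Lemma \ref{count} we find
$$\epsilon=\rho\bigl((c-r_0)\nu-2c\gb+\rho\gb\bigr)\leq-\rho(2r_0-\rho)\gb\leq-2 .$$
Since $C$ is general, such $E$ have codimension at least $3$ in $M$. The condition $t_{E_0}s_E=0$ is treated in the same way, after replacing $E$, $E_0$, $Q$ by $E^*$, $E_0^*$, $Q^*\otimes\omega$.

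(3) Here $k-r_0\geq 2$, so the first assertion follows from Lemmas \ref{count} and \ref{filt}. For the second, suppose that the locus $\hom\geq 2$ has a component $\Sigma$ of codimension $3$ in $B$, and let $(E,Q)$ be a general point of $\Sigma$. The preimage of $\Sigma$ in $P$ has dimension at most $\dim B-2$. So its dimension is exactly $\dim B-2$, and $\hom(E,Q)=2$.

By the proof of (1), every non-zero map $E\to Q$ is injective. By the same statement for $(E^*,Q^*\otimes\omega)$, every non-zero map $Q\to E\otimes\omega$ is generically surjective. The four elements $s_qt_p$ described after \eqref{cone} are linearly dependent, since otherwise $\Sigma$ would have codimension $4$. So there is a relation $s_1u_1+s_2u_2=0$ with $u_1,u_2\in\Hom(Q,E\otimes\omega)$ not both zero. As $s_1$ and $s_2$ are injective, neither $u_i$ is zero. Hence $s_1(E)$ and $s_2(E)$ have the same saturation in $Q$.

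Since $E$ is simple, no $s(E)$ is equal to this saturation. So $\coker s$ has torsion for every $s\neq 0$. This condition has codimension at least $k-r_0\geq 2$ in the main stratum of $P$. The preimage of $\Sigma$ thus has dimension at most $\dim B-3$, a contradiction.
\end{proof}

Fix $b$, and write $Q=Q_b$ and $Q'=Q'_b$. We may assume that both satisfy Lemma \ref{T}.

\subsection{The case $h>1$}
Choose $E_1\in M$ outside $T_Q\cup T_{Q'}$. Pulling back \eqref{same} along $E\mapsto E\oplus E_1^{\oplus h-1}$ gives $T_Q=T_{Q'}=T$.

Let $E_0$ be as in Lemma \ref{T}(2) for $Q$. Let $T^o$ be the open set of $E\in T$ such that $E\neq E_0$, $\hom(E,Q)=1$, $t_Es_{E_0}\neq 0$ and $t_{E_0}s_E\neq 0$. Its complement has codimension at least $2$ in $T$.

For $E\in T^o$, apply \eqref{cone} to $K=E\oplus E_0\oplus E_1^{\oplus h-2}$. On the subspace $\Ext^1(E,E_0)\oplus\Ext^1(E_0,E)$ of $\Ext^1(K,K)$, the quadratic term of the equation of $\Theta_Q$ is a non-zero multiple of
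$$(\eta,\eta')\mapsto\langle t_Es_{E_0},\eta\rangle\,\langle t_{E_0}s_E,\eta'\rangle .$$
So $\Theta_Q=\Theta_{Q'}$ has multiplicity exactly $2$ on the versal deformation of $K$. This forces $\hom(E,Q')=\hom(E_0,Q')=1$. Comparing the quadratic terms for $Q$ and $Q'$, we see that $t'_Es'_{E_0}$ is a non-zero multiple of $t_Es_{E_0}$.

The maps $s_{E_0}$ and $s'_{E_0}$ induce maps from the vector bundle $R^1\pi_*(\me^*\otimes E_0)|_{T^o}$ to the line bundles $\mf_Q|_{T^o}$ and $\mf_{Q'}|_{T^o}$. On the fiber at $E$, these are the linear forms $t_Es_{E_0}$ and $t'_Es'_{E_0}$. They are thus surjective, with the same kernel at every point of the reduced scheme $T^o$. Hence $\mf_Q\cong\mf_{Q'}$ on $T^o$, and therefore on $M$. By Theorem \ref{FM}, $Q\cong Q'$.

\subsection{The case $h=1$}
Now $M=U(r,e)$ with $r=r_0\geq 2$, and $T=\Theta_Q=\Theta_{Q'}$. Let $M_\Lambda$ be a fiber of $\det:M\to\Pic^e(X)$. It is a Fano manifold with Picard group $\mathbb{Z}$ \cite{DN}.

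\begin{lemma}\label{imm}
The map $R\mapsto\Theta_R$, from an open subset of $U(k,f)$ to the scheme of divisors on $M$, has injective differential at a general point $Q$.
\end{lemma}
\begin{proof}
Let $v\in\Ext^1(Q,Q)$ lie in the kernel, and let $\mf_\varepsilon$ be the induced first order deformation of $\mf_Q$. Let $T_1\subset T$ be the open set where $\hom(E,Q)=1$. Since $T$ does not move, $\mf_\varepsilon$ restricts to a line bundle on $T_1\times\operatorname{Spec}\C[\varepsilon]$. It differs there from the trivial deformation by a class in $H^1(T_1,\mo)$.

By Lemmas \ref{T}(3) and \ref{lef}, this class is the restriction of some $w\in H^1(M,\mo)$. The sheaves involved are Cohen--Macaulay, so the class of $\mf_\varepsilon$ in $\Ext^1_M(\mf_Q,\mf_Q)$ is $\mathrm{id}\otimes w$. Its derived restriction to $M_\Lambda$ vanishes, since $H^1(M_\Lambda,\mo)=0$. By Theorem \ref{FM}(2), $v=0$.
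\end{proof}

Shrink $\mv$ so that $(\dagger)$ is a smooth map from $\mv$ onto a smooth variety. By Lemma \ref{imm}, we may also assume that $R\mapsto\Theta_R$ is \'etale over the smooth locus of the closure of its image, at every quotient $Q_a$ of a bundle in $\mv$. Two things follow, in the analytic topology.
\begin{itemize}
\item There is a holomorphic map $W\mapsto W'$ from a neighborhood of $V$ to $\mv$, sending $V$ to $V'$, such that $W$ and $W'$ have the same maximal subbundles.
\item For each $a$ there is a local biholomorphism $F_a$ of $U(k,f)$, sending $Q_a$ to $Q'_a$, such that $\Theta_{F_a(R)}=\Theta_R$.
\end{itemize}
Denote the maximal subbundles of $W$ by $K_a(W)$. By Proposition \ref{div},
\begin{equation}\label{F}
W'/K_a(W)\cong F_a\bigl(W/K_a(W)\bigr)\qquad\text{for all }a .
\end{equation}

Let $T^o\subset T$ be the open set of $E$ such that $\hom(E,Q)=\hom(E,Q')=1$ and both $s_E$ and $s'_E$ are injective with stable locally free cokernel. By Lemma \ref{T}, it is irreducible and its complement has codimension at least $2$. For $E\in T^o$, put
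$$\ma_E=\operatorname{im}\bigl(\Ext^1(Q/E,E)\to\Ext^1(Q,Q)\bigr),$$
and define $\ma'_E\subset\Ext^1(Q',Q')$ in the same way.

\begin{lemma}\label{fol}
The differential of $F_b$ at $Q$ maps $\ma_E$ into $\ma'_E$ for every $E\in T^o$.
\end{lemma}
\begin{proof}
Choose $a\neq b$. By Proposition \ref{pairs}(3), the bundles $W$ near $V$ are parametrized by a stable bundle $C$ together with two pairs
$$\bigl(E_a,\ \eta_a\in\mathbb{P}\Ext^1(C,E_a)\bigr),\qquad\bigl(E_b,\ \eta_b\in\mathbb{P}\Ext^1(C,E_b)\bigr),$$
which vary independently once $C$ is fixed. Here $E_a=K_a(W)$ and $E_b=K_b(W)$. The bundle $W/E_b$ is the extension $\eta_a$, and $W/E_a$ is the extension $\eta_b$.

Put $C'=W'/(E_a\oplus E_b)$. By \eqref{F}, $C'$ is the cokernel of the non-zero map $E_a\to F_b(W/E_b)$, which is unique up to scalars. So $C'$ does not depend on $(E_b,\eta_b)$. Exchanging $a$ and $b$ shows that it does not depend on $(E_a,\eta_a)$ either. Hence $C'$ depends only on $C$.

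Now let $E\in T^o$ be close to $K_a$, and put $C=Q/E$. We have shown that $F_b$ maps the extensions of $C$ by $E$ near $Q$ to extensions of a fixed bundle $C'$ by $E$. Differentiating gives the lemma for such $E$.

To pass to all of $T^o$, it suffices to show that the spaces $\ma_E$, and likewise the spaces $\ma'_E$, form an algebraic subbundle of the trivial bundle. Let $p:Q\to C=Q/E$ be the projection and let $\eta\in\Ext^1(C,E)$ be the class of $Q$. Suppose that $\zeta\in\Ext^1(C,E)$ satisfies $s_E\zeta p=0$. Then $\zeta p=\eta u$ for some $u:Q\to C$. Since $\eta us_E=0$, the map $us_E$ lifts to $Q$. It is therefore a multiple of $ps_E=0$. As $C$ is simple, $u$ is a multiple of $p$. Thus $\zeta p=0$, and $\zeta$ is a multiple of $\eta$. This proves that
\begin{equation}\label{A}
\ma_E\cong\Ext^1(C,E)/\C\eta .
\end{equation}
The dimension of this space is constant, because $\Hom(C,E)=0$.
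\end{proof}

Let $\ma$ and $\ma'$ be the resulting vector bundles on $T^o$. They have the same rank, so they are isomorphic by Lemma \ref{fol}.

We compute their determinants. Let $H=\pi_*(\me^*\otimes Q)$, formed over $T^o$. This is a line bundle, and $\ms=\me\otimes\pi^*H$ is a subbundle of the pull-back of $Q$ to $X\times T^o$. By \eqref{A},
\begin{align*}
\det\ma&\cong\det R\Hom_\pi(Q/\ms,\ms)^{-1}\\
&\cong\det R\Hom_\pi(Q,\me)^{-1}\otimes\det R\Hom_\pi(\me,\me)\otimes H^{\otimes 2rk\gb},
\end{align*}
since $\chi(Q,E)=-2rk\gb$. The first factor depends only on the rank and the determinant of $Q$. If $H'$ is defined in the same way from $Q'$, it follows from \eqref{same} that $H'\otimes H^{-1}$ is a torsion line bundle on $T^o$.

Restricting the resolution of $\mf_Q$ to $T^o$ and taking determinants gives $\mf_Q\cong H\otimes\mo(T)$ on $T^o$. The same holds for $Q'$. Let $T_1\supset T^o$ be the open set where $\hom(E,Q)=\hom(E,Q')=1$. Since $T$ is normal, the line bundle $\mf_{Q'}\otimes\mf_Q^{-1}$ is torsion on $T_1$.

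By Lemmas \ref{T}(3) and \ref{lef}, it is the restriction of a torsion line bundle $\tau$ on $M$. Hence $\mf_{Q'}\cong\mf_Q\otimes\tau$ on $M$. But $\tau$ is trivial on $M_\Lambda$, so Theorem \ref{FM}(2) gives $Q\cong Q'$. This completes the proofs of Proposition \ref{quot} and Theorem \ref{main}. \qed

\appendix
\section{Some standard results}
\subsection{Filtered sheaves}
The stack $\Coh(\alpha)$ of coherent sheaves of class $\alpha$ on $X$ is smooth and irreducible of dimension $-\chi(\alpha,\alpha)$.

\begin{lemma}\label{filt}
Let $\alpha=\alpha_1+\dots+\alpha_m$. The stack of filtered sheaves $0=A_0\subset A_1\subset\dots\subset A_m$, with $A_i/A_{i-1}$ of class $\alpha_i$, is smooth over $\prod\Coh(\alpha_i)$ with non-empty irreducible fibers. Its dimension is
$$\dim\Coh(\alpha)+\sum_{i<j}\chi(\alpha_i,\alpha_j).$$
If $\alpha$ has rank $c>0$, the sheaves with torsion have codimension at least $c$ in $\Coh(\alpha)$, and the non-stable bundles have codimension at least $g-1$.
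\end{lemma}
\begin{proof}
The extensions of $A''$ by $A'$ form the vector bundle stack attached to the two-term complex $R\Hom(A'',A')[1]$. It has rank $-\chi(A'',A')$, and the first two assertions follow by induction. For the last one, filter by the torsion subsheaf or by a subbundle which contradicts stability.
\end{proof}

\subsection{Fourier--Mukai transforms}
Let $M=U(r_0,e_0)$ with $\gcd(r_0,e_0)=1$, and put $\Phi(Q)=R\pi_*(\me^*\otimes Q)$.

\begin{theorem}\label{FM}\hfill
\begin{enumerate}
\item If $r_0=1$, then a vector bundle $Q$ on $X$ is determined by $\Phi(Q)$.
\item If $r_0\geq 2$, then $\Phi$ followed by derived restriction to a fiber $M_\Lambda$ of the determinant map is a fully faithful functor $D^b(X)\to D^b(M_\Lambda)$.
\end{enumerate}
\end{theorem}

In (1), $\Phi$ is, up to twists by line bundles, the push-forward along an Abel--Jacobi embedding followed by Mukai's equivalence \cite{Mu}. Part (2) is the main theorem of Lee and Moon \cite{LM}, which extends earlier results of Narasimhan, Fonarev--Kuznetsov and Belmans--Mukhopadhyay.

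\subsection{Ample divisors}
\begin{lemma}\label{lef}
Let $T$ be a normal ample divisor in a smooth connected projective variety $M$ of dimension at least $3$. Let $T_1\subset T$ be open, with complement of codimension at least $3$. Then $H^1(M,\mo)\to H^1(T_1,\mo)$ is an isomorphism, and every torsion line bundle on $T_1$ is the restriction of a torsion line bundle on $M$.
\end{lemma}
\begin{proof}
Kodaira vanishing gives $H^1(M,\mo)=H^1(T,\mo)$. This equals $H^1(T_1,\mo)$ because $T$ is Cohen--Macaulay.

A torsion line bundle on $T_1$ comes from a $\mu_m$-torsor for some $m$. The torsor extends to $T$ by purity for complete intersection local rings of dimension at least $3$ (\cite{SGA}, Expos\'e X, Th\'eor\`eme 3.4). It then extends to $M$ by the Lefschetz theorem for fundamental groups.
\end{proof}

\end{document}
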